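\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\irr}{\mathrm{irr}}

\begin{document}

\title{Constant-Factor Seeding for Lloyd's Families via Two Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lloyd's method is usually seeded by opening centers one at a time, with one pass over the data for each center. For $k$-center, farthest-first traversal achieves a constant approximation ratio in this way. For $k$-means, the corresponding rule is $k$-means++, and it loses a factor of $\Theta(\log k)$. Two remedies keep the same form: tuning the sampling exponent, and picking greedily among several sampled candidates. Neither removes the logarithm in the worst case.

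In this paper, we give a seeding rule that does. Each round draws two candidates as $k$-means++ would, keeps the one with more cost in its immediate neighborhood, and opens a random point of that neighborhood. A round takes three passes over the data, no center is ever removed, and $k$ need not be known. In every metric space and for every $k$, the first $k$ centers are a constant-factor approximation in expectation. The same holds for $k$-median and every $\ell_\alpha$ objective, with a ratio of norms that does not depend on $\alpha$. In contrast, every rule that sees only distances to the open centers loses $\Omega(\log k)$. We also show what tuning the exponent does achieve: for $\beta<\alpha$, the normalized $\ell_\beta$ cost of $d^\alpha$-sampling is within a factor independent of $k$ of the optimal normalized $\ell_\alpha$ cost. This resolves an open problem of Bamas, Nagarajan, and Svensson.
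\end{abstract}

\section{Introduction}\label{sec:intro}

Center-based clustering asks for $k$ centers that are close to a given set of points. In practice it is most often done by choosing $k$ initial centers and then running Lloyd's method \cite{lloyd}. Lloyd's method makes only local corrections. If the seeding puts two centers in one cluster and none in a distant one, the mistake usually remains, so the guarantees for this approach come from the seeding.

The two classical seeding rules have the same form. They open one center per round, spend $O(n)$ distance computations on it, never revise a decision, and can be stopped at any $k$. Farthest-first traversal is a $2$-approximation for $k$-center \cite{gonzalez}. The $k$-means++ rule samples each center with probability proportional to its squared distance from the open centers, and its worst-case ratio for $k$-means is $\Theta(\log k)$ \cite{av}. The logarithm appears even when the clusters are arbitrarily well separated.

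It is natural to look for a better rule of this form. Arthur and Vassilvitskii \cite{av} suggested sampling several candidates per round and keeping the one that lowers the cost the most. This greedy variant is the one implemented in scikit-learn, but its worst-case ratio turned out to be larger, about $\log^3 k$ already for two candidates \cite{bers,gort}. Balcan, Dick, and White \cite{bdw} placed both classical rules in the family $(\alpha,\beta)$-Lloyds++, which seeds by sampling in proportion to the $\alpha$th power of the distance and then runs Lloyd's method for the $\ell_\beta$ objective. They showed how to learn the parameters from data, and they observed that $\alpha>2$ can be much better than $k$-means++. This leaves two questions. Can seeding alone, at linear cost per center, achieve a constant ratio on every instance? And what exactly is gained by raising $\alpha$? We answer both.

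\vspace{1em}\noindent\textbf{Two-choice seeding.}
Our rule draws two candidates by $d^\alpha$-sampling. It differs from the greedy rule in two ways. First, a candidate is scored only on its \emph{neighborhood}, the points that are at least ten times closer to it than to any open center. Second, the winning candidate only selects a location. The center is a fresh random point from its neighborhood, drawn with weights that vanish smoothly at the boundary.

\vspace{1em}\noindent\textbf{Theoretical analysis.}
Our main result, Theorem~\ref{thm:main}, is that for every $\alpha\ge1$ and every $k$, the expected sum of $\alpha$th powers of distances to the first $k$ centers is at most $24\cdot160^\alpha$ times the optimum. No assumption is made on the instance. Constant ratios were previously obtained by swapping centers, by opening too many and reclustering, or by algorithms that take quadratic time in a general metric (see Section~\ref{sec:related}). To our knowledge, ours is the first such guarantee for $k$-means or $k$-median in which each center is fixed for good after $O(n)$ distance computations. Theorem~\ref{thm:lower} shows that it is necessary to look beyond the distances to the open centers. In particular, no choice of $\alpha$ gives a constant ratio, even if it is made separately for each instance.

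The reason that two choices help is as follows. With $u$ clusters still to be found, $k$-means++ wastes a round with probability proportional to $1/u$, and the logarithm is a harmonic sum. If a round is wasted only when both candidates are poor, this probability is squared and the sum converges. Two difficulties stand in the way of a proof. Choosing between candidates biases the position of the center inside its cluster, which is what makes the greedy rule fail. Also, a poor candidate can outscore a good one. The fresh draw removes the bias. The score is designed so that a poor candidate which wins fairly lowers the cost by enough to pay for the round it uses.

Our second result, Theorem~\ref{thm:tail}, concerns plain $d^\alpha$-sampling. We bound the number of points that it leaves far from every center, with no dependence on $k$. It follows that the logarithm disappears whenever the sampling exponent exceeds the exponent of the objective and the clusters have bounded moments and comparable spreads. Bamas, Nagarajan, and Svensson \cite{bns} proved this when the cluster sizes take a bounded number of scales, and they asked whether the dependence on the sizes is necessary. We show that it is not.

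\vspace{1em}\noindent\textbf{Scope.}
Our results are theoretical, and we report no experiments. The constants are explicit but not optimized. For practical values of $k$, the bound of Theorem~\ref{thm:main} is numerically larger than the logarithmic bound for $k$-means++.

\section{Related Work}\label{sec:related}

\paragraph{Seeding by sampling.}
Sampling by squared distance was introduced in \cite{av,orss}. The $\Omega(\log k)$ lower bound holds with overwhelming probability \cite{br}, so restarts do not remove it. The leading constant was improved in \cite{mrs,kn}, and Reddy \cite{reddy} recently determined the worst-case ratio for every $k$. Rozho\v{n} \cite{rozhon} shows that the ratio is constant with constant probability if $k$ itself is drawn uniformly from $\{K,\dots,2K-1\}$. For the greedy rule with $\ell\ge2$ candidates, Bhattacharya et al.\ \cite{bers} prove a lower bound of $\Omega(\ell\log k)$. Grunau et al.\ \cite{gort} show that its ratio is $\ell^3\log^3k$ up to a factor of $O(\log^2(\ell\log k))$.

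\paragraph{Constant-factor algorithms.}
Sampling $O(k)$ centers gives a constant ratio, after which the sample can be reclustered \cite{adk,wei}. Lattanzi and Sohler \cite{ls} obtain a constant ratio by following $k$-means++ with $O(k\log\log k)$ swap steps, and Choo et al.\ \cite{cgpr} reduce this to $\epsilon k$ steps. Mettu and Plaxton \cite{mp04} give an $O(nk)$-time algorithm for $k$-median for a wide range of $k$, along with an $\Omega(nk)$ lower bound. These algorithms need to know $k$, and they discard centers along the way.

The closest guarantee to ours is that of the online median algorithm of Mettu and Plaxton \cite{mp03}. It orders the points so that every prefix is a constant-factor approximation. It is deterministic, and it takes quadratic time in a general metric. Dupr\'e la Tour and Saulpic \cite{ds} simplify it and give faster implementations for graphs and Euclidean space. Our idea of valuing a location by the cost in a small ball far from the open centers comes from \cite{mp03}. The idea of squaring a failure probability with two choices comes from load balancing \cite{abku}. Our accounting of wasted rounds builds on \cite{av} and on Dasgupta's presentation of it \cite{dasgupta}.

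\paragraph{Data-driven clustering.}
Balcan, Dick, and White \cite{bdw} bound the sample complexity of choosing $(\alpha,\beta)$ and give an efficient algorithm for choosing $\alpha$. Their guarantees compare the learned parameters with the best member of the family. We compare with the optimal clustering, as do Bamas et al.\ \cite{bns}, whose theorem we recall in Section~\ref{sec:exponent}. The continuous-time view of sampling that we use there is taken from \cite{mrs}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Clustering.}
An instance is a multiset $V$ of $n$ points in a metric space $(X,d)$. For a nonempty finite set $C\subseteq X$ of centers, we write $D(v)=\min_{c\in C}d(v,c)$ and
\[
\cost_\alpha(C)=\sum_{v\in V}D(v)^\alpha,\qquad
\OPT_{k,\alpha}=\inf_{C\subseteq X,\ |C|\le k}\cost_\alpha(C).
\]
Here $1\le k\le n$ and $1\le\alpha<\infty$. The cases $\alpha=1$ and $\alpha=2$ are $k$-median and $k$-means. When $C$ and $\alpha$ are understood and $A\subseteq V$, we put $\cost(A)=\sum_{v\in A}D(v)^\alpha$. We often use the inequality $(a+b)^\alpha\le2^{\alpha-1}(a^\alpha+b^\alpha)$ and the fact that $D$ is $1$-Lipschitz.

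A \emph{reference cluster} is a nonempty set $A\subseteq V$ with a designated center $a\in X$. We write $\opt(A)=\sum_{v\in A}d(v,a)^\alpha$. A \emph{reference clustering} is a partition of $V$ into $k$ reference clusters, and $\OPT_{k,\alpha}$ is the infimum of $\sum_A\opt(A)$ over these. For $v\in A$, define
\[
r_A=\bigl(2\,\opt(A)/|A|\bigr)^{1/\alpha},\qquad
A^\circ=\{z\in A: d(z,a)\le r_A\},\qquad
\rho(v)=d(v,a)+r_A.
\]
Markov's inequality and the triangle inequality give, for $v,v'\in A$ and $z\in A^\circ$,
\begin{equation}\label{eq:rho}
|A^\circ|\ge\frac{|A|}2,\qquad d(v,z)\le\rho(v),\qquad d(v,v')\le\rho(v)+\rho(v'),\qquad
\sum_{v\in A}\rho(v)^\alpha\le\frac32\,2^\alpha\opt(A).
\end{equation}

\medskip\noindent\textbf{Sampling.}
A \emph{$d^\alpha$-sample} is a point $v\in V$ drawn with probability $D(v)^\alpha/\cost_\alpha(C)$. In \emph{$d^\alpha$-sampling}, the first center is uniform in $V$ and each later center is a $d^\alpha$-sample. All our procedures stop if the cost reaches zero. A reference cluster is \emph{hit} once one of its points has been opened. We use the following lemma of Arthur and Vassilvitskii, whose short proof is repeated in Appendix~\ref{app:details}.

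\begin{lemma}[\cite{av}]\label{lem:av}
In $d^\alpha$-sampling, let $F_A$ be the value of $\cost(A)$ just after the reference cluster $A$ is first hit, and let $F_A=0$ if it is never hit. Then $\E[F_A]\le4^\alpha\opt(A)$. Conditioned on the first center lying in $A$, the expectation is at most $2^\alpha\opt(A)$.
\end{lemma}

\section{Two-Choice Seeding}\label{sec:two}

In this section, we first show that a constant ratio cannot be reached by tuning the sampling distribution (Theorem~\ref{thm:lower}). We then define two-choice seeding and bound its ratio (Theorem~\ref{thm:main}). Finally, we show that its overhead over $k$-means++ can be made arbitrarily small (Corollary~\ref{cor:cheap}).

\begin{definition}
A seeding rule is \emph{distance-based} if it receives the points in uniformly random order, learns only their distances to the centers it has opened, and always opens a point at positive distance from those centers. The rule may otherwise depend arbitrarily on the instance.
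\end{definition}

This includes $d^\alpha$-sampling for every $\alpha>0$, farthest-first traversal, and rules that change their weighting of the distances from round to round. The following bound is in the spirit of those in \cite{av,br}.

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$, there is a Euclidean instance on which every distance-based rule, with probability at least $1-e^{-\sqrt k}$, returns $k$ centers $C$ with
\[
\cost_\gamma(C)\ge\frac{\ln k}{10}\,\OPT_{k,\gamma}\qquad\text{for all }\gamma\in[1,\infty).
\]
The bound persists under Lloyd's method for any $\ell_\beta$ objective with $\beta<\infty$, if centers are chosen from $V$ as in \cite{bdw} and ties are broken toward the first center.
\end{theorem}

\begin{proof}[Proof sketch]
Put large groups of points at $k$ vertices of a regular simplex and single points at many other vertices. Seen from the open centers, all uncovered points look the same, so the rule cannot avoid the single points. The full proof is in Appendix~\ref{app:details}.
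\end{proof}

In this example, one can tell a group from a single point by looking at its neighborhood. Algorithm~\ref{alg:two} does this for two candidates.

\medskip\noindent\textbf{Notation.}
Fix the open centers and a candidate $x$ with $D(x)>0$. For $v$ with $D(v)>0$, let $t_x(v)=d(x,v)/D(v)$. The \emph{neighborhood} of $x$ is
\[
N(x)=\{v\in V: D(v)>0,\ t_x(v)<1/10\}.
\]
Let $\chi(t)=\min\{1,(2-20t)_+\}$, which falls linearly from $1$ at $t=1/20$ to $0$ at $t=1/10$. For $v\in N(x)$, define a discount and a weight by
\[
\kappa_x(v)=1-\bigl(3t_x(v)\bigr)^\alpha\in[0.7,1],\qquad
w_x(v)=D(v)^\alpha\,\kappa_x(v)\,\chi\bigl(t_x(v)\bigr)^{\alpha+1}.
\]
Outside $N(x)$ we set $w_x(v)=0$. The total weight and the \emph{score} of $x$ are
\[
W(x)=\sum_{v\in N(x)}w_x(v),\qquad g(x)=\sum_{v\in N(x)}w_x(v)\,\kappa_x(v).
\]
Both are positive, since $x\in N(x)$.

\begin{algorithm}
\caption{Two-choice seeding}\label{alg:two}
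\textbf{Input:} Points $V$, metric $d$, exponent $\alpha\ge1$.
\begin{enumerate}[leftmargin=*,itemsep=0pt]
\item Open a uniformly random point of $V$.
\item Repeat the following round for as long as more centers are wanted:
\begin{enumerate}[itemsep=0pt]
\item Draw two independent $d^\alpha$-samples $x_1,x_2$.
\item Let $x$ be the one with the larger score $g$, breaking ties arbitrarily.
\item Open a point $y$ drawn with probability $w_x(y)/W(x)$.
\end{enumerate}
\end{enumerate}
\textbf{Output:} The centers, in the order in which they were opened.
\end{algorithm}

A round computes the distances from $x_1$, $x_2$, and $y$ to all points, and it does $O(n)$ further arithmetic operations. For $k$-means in $\mathbb{R}^m$, the first $k$ centers therefore take $O(nkm)$ time.

\begin{theorem}\label{thm:main}
The following hold for every instance and every $\alpha\ge1$.
\begin{enumerate}[leftmargin=*]
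\item For every $k$, the set $C_k$ of the first $k$ centers of Algorithm~\ref{alg:two} satisfies
\[
\E[\cost_\alpha(C_k)]\le24\cdot160^\alpha\,\OPT_{k,\alpha}.
\]
\item Let $C$ be obtained from any nonempty set $C_0$ of centers by $u$ rounds of the algorithm. Then for all $a_1,\dots,a_u\in X$,
\[
\E[\cost_\alpha(C)]\le24\cdot160^\alpha\,\cost_\alpha(C_0\cup\{a_1,\dots,a_u\}).
\]
\end{enumerate}
\end{theorem}

By Jensen's inequality, the expected $\ell_\alpha$ norm of the distances is within an absolute constant of the optimum, uniformly in $\alpha$.

We begin with two structural properties of the weights. The first says that whichever point of $N(x)$ is opened, it serves all of $N(x)$ well.

\begin{lemma}\label{lem:gain}
If $v,y\in N(x)$, then $d(v,y)\le D(v)/4$ and
\[
D(v)^\alpha-d(v,y)^\alpha\ge w_x(v)\,\kappa_x(y).
\]
\end{lemma}

\begin{proof}
We have $D(x)\le\frac{11}{10}D(v)$ and $D(y)\le D(x)+D(y)/10$, so $D(y)\le\frac{11}9D(v)$. Let $t=\max\{t_x(v),t_x(y)\}<1/10$. Then
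\[
d(v,y)\le t\,D(v)+t\,D(y)\le\tfrac{20}{9}\,t\,D(v).
\]
This is at most $D(v)/4$, and it is also at most $3tD(v)$. Hence
\[
D(v)^\alpha-d(v,y)^\alpha\ge D(v)^\alpha\min\{\kappa_x(v),\kappa_x(y)\}
\ge D(v)^\alpha\kappa_x(v)\kappa_x(y)\ge w_x(v)\kappa_x(y).\qedhere
\]
\end{proof}

The score is defined so that, for the point $y$ opened in step (c),
\begin{equation}\label{eq:kappa}
\E[\kappa_x(y)\mid x]=g(x)/W(x).
\end{equation}
Summing Lemma~\ref{lem:gain} over $v$ shows that a round with winner $x$ lowers the cost by at least $g(x)$ in expectation.

The second property says that nearby points have comparable weights, up to a small additive error. It holds for every $x$, so it does not matter how the winner was selected.

\begin{lemma}\label{lem:smooth}
If $D(v)>0$ and $d(v,z)\le\epsilon D(v)$ with $0\le\epsilon\le1/80$, then
\[
w_x(v)\le4^\alpha w_x(z)+\tfrac12(80\epsilon)^{\alpha+1}D(v)^\alpha.
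\]
\end{lemma}

\begin{proof}
We may assume $v\in N(x)$. Since $D(z)\ge(1-\epsilon)D(v)$, we have
\[
t_x(z)\le\frac{t_x(v)+\epsilon}{1-\epsilon}\le t_x(v)+2\epsilon.
\]
The function $\chi$ is nonincreasing and $20$-Lipschitz, so $\chi(t_x(v))\le\chi(t_x(z))+40\epsilon$. Therefore
\[
w_x(v)\le2^\alpha D(v)^\alpha\chi(t_x(z))^{\alpha+1}+2^\alpha(40\epsilon)^{\alpha+1}D(v)^\alpha.
\]
The second term is the claimed error. The first is at most $4^\alpha w_x(z)$, because
\[
w_x(z)\ge0.7\,(79/80)^\alpha D(v)^\alpha\chi(t_x(z))^{\alpha+1}
\ge2^{-\alpha}D(v)^\alpha\chi(t_x(z))^{\alpha+1}.\qedhere
\]
\end{proof}

\paragraph{Approximation guarantee.}
Alongside the run of the algorithm, our analysis maintains a family $\cS$ of disjoint reference clusters, one for each remaining round. These are the clusters that we still plan to serve. After each round we remove one of them. The algorithm knows nothing about $\cS$.

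A point $v$ is \emph{live} if it belongs to a cluster of $\cS$ and $D(v)>80\rho(v)$. We define its \emph{charge} $h(v)$, and the \emph{reserve} $R(A)$ of a cluster, by
\[
h(v)=\begin{cases}
(80\rho(v))^\alpha\Bigl(2-\dfrac{80\rho(v)}{D(v)}\Bigr)&\text{if $v$ is live},\\[6pt]
D(v)^\alpha&\text{otherwise},
\end{cases}
\qquad\quad
R(A)=\sum_{v\in A}(80\rho(v))^\alpha.
\]
For fixed $\cS$, the charge $h(v)$ is a continuous nondecreasing function of $D(v)$. We track three quantities:
\[
\Phi=\sum_{v\in V}D(v)^\alpha,\qquad
H=\sum_{v\in V}h(v)+2\sum_{A\in\cS}R(A),\qquad
\lambda=\min_{A\in\cS}\cost(A).
\]
Here $\Phi$ is the current cost, $H$ estimates the cost that would remain if every cluster in $\cS$ were served, and $\lambda$ is the price of abandoning one cluster. If $\cS$ is empty, then $H=\Phi$. Every point in a cluster of $\cS$ has $h(v)\le2(80\rho(v))^\alpha$, so by \eqref{eq:rho},
\begin{equation}\label{eq:initial}
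H\le\cost\Bigl(V\setminus\bigcup\cS\Bigr)+6\cdot160^\alpha\sum_{A\in\cS}\opt(A).
\end{equation}
Also, since charges are nonnegative,
\begin{equation}\label{eq:remove}
\text{removing $A$ from $\cS$ increases $H$ by at most }\cost(A)-2R(A).
\end{equation}

In the next two lemmas, we assume that $\Phi>0$ and $\cS\neq\emptyset$. The first shows that scores rarely fall short of $\lambda$.

\begin{lemma}\label{lem:score}
Let $p=H/\Phi$ and $Y(x)=(\lambda-g(x))_+$.
\begin{enumerate}[leftmargin=*]
\item If $x$ and $z$ are live points of the same cluster, then $t_x(z)<1/20$.
\item For a $d^\alpha$-sample $x$, we have $\Pr[x\text{ is not live}]\le p$ and $\E[Y(x)]\le\lambda p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement,
\[
80\,d(x,z)\le80\rho(x)+80\rho(z)<D(x)+D(z)\le2D(z)+d(x,z),
\]
so $t_x(z)<2/79$.

For the second, the points that are not live have total cost at most $\sum_vh(v)\le H$, which gives the probability bound. They also have $Y\le\lambda$. It therefore suffices to show that for each $A\in\cS$,
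\begin{equation}\label{eq:shortfall}
\sum_{x\in A\text{ live}}D(x)^\alpha\,Y(x)\le2\lambda R(A).
\end{equation}
Let $x\in A$ be live. By the first statement, each live $z\in A$ contributes
\[
D(z)^\alpha\kappa_x(z)^2\ge D(z)^\alpha-2\cdot3^\alpha d(x,z)^\alpha
\ge D(z)^\alpha-6^\alpha\bigl(\rho(z)^\alpha+\rho(x)^\alpha\bigr)
\]
to $g(x)$. The other points of $A$ have total cost at most $R(A)$. Thus $g(x)\ge\cost(A)-e(x)$, where
\[
e(x)=\bigl(1+(6/80)^\alpha\bigr)R(A)+6^\alpha|A|\,\rho(x)^\alpha.
\]
Since $\lambda\le\cost(A)$ and $g(x)\ge0$, we get
\[
g(x)\ge\frac{\lambda\,g(x)}{\cost(A)}\ge\lambda-\frac{\lambda\,e(x)}{\cost(A)},
\qquad\text{and so}\qquad Y(x)\le\frac{\lambda\,e(x)}{\cost(A)}.
\]
Every $z\in A^\circ$ has $D(z)\ge D(x)-\rho(x)\ge D(x)/2$. Hence $|A|\,D(x)^\alpha\le2\cdot2^\alpha\cost(A)$. The left side of \eqref{eq:shortfall} is therefore at most
\[
\lambda\bigl(1+(6/80)^\alpha+2(12/80)^\alpha\bigr)R(A)\le2\lambda R(A).\qedhere
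\]
\end{proof}

Now we prove our main structural result. A round can increase $H$ in expectation only if its winner is not live, and then only by the shortfall of the winner's score.

\begin{lemma}\label{lem:round}
Condition on the winner $x$ of a round. There is a randomized way to remove one cluster from $\cS$ after the round such that the new value $H'$ of $H$ satisfies
\[
\E[H'\mid x]\le
\begin{cases}
H&\text{if $x$ is live},\\
H+Y(x)&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
We write $w,\kappa,W,g$ for $w_x,\kappa_x,W(x),g(x)$. Primes refer to the centers after $y$ has been opened, and liveness refers to the start of the round.

We split each weight in two. For $A\in\cS$, let $m_A=\min_{z\in A^\circ}w(z)$, and for $v\in A$ let
\[
w_\reg(v)=\min\{w(v),\,4^\alpha m_A\}.
\]
For all other points, let $w_\reg(v)=0$. Put $w_\irr=w-w_\reg$. Given $y$, we call the round \emph{regular} with probability $w_\reg(y)/w(y)$ and \emph{irregular} otherwise. The round is thus irregular with probability $q=\sum_vw_\irr(v)/W$.

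We bound the change in $H$ in three steps. The first accounts for opening $y$ with $\cS$ held fixed. The other two account for removing a cluster.

\medskip\noindent\emph{Step 1: opening $y$ lowers $H$ by at least $qg$ in expectation.}
We claim that for every $y\in N(x)$, each charge $h(v)$ drops by at least $w_\irr(v)\kappa(y)$. If $v\notin N(x)$, this holds because charges do not increase. If $v\in N(x)$ is not live, it follows from Lemma~\ref{lem:gain}.

Suppose that $v\in N(x)$ is live and belongs to $A$. Let $b=(80\rho(v))^\alpha$ and $\theta=80\rho(v)/D(v)<1$. Apply Lemma~\ref{lem:smooth} with $\epsilon=\theta/80$ and a point $z\in A^\circ$ of weight $m_A$. This gives
\[
w_\irr(v)\le\tfrac12\theta^{\alpha+1}D(v)^\alpha=\tfrac12\theta b.
\]
The charge of $v$ was $b(2-\theta)$, and $D'(v)\le D(v)/4$ by Lemma~\ref{lem:gain}. If $\theta<1/4$, the new charge is at most $b(2-4\theta)$, so it drops by at least $3\theta b$. If $\theta\ge1/4$, the new charge is at most $b(4\theta)^{-\alpha}\le b/(4\theta)$, so it drops by at least $b(2-\theta-\frac1{4\theta})\ge\frac34b$. In both cases the drop is at least $w_\irr(v)$, which proves the claim.

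Summing over $v$ and using \eqref{eq:kappa}, the expected drop is at least $qW\cdot g/W=qg$.

\medskip\noindent\emph{Step 2: regular rounds.}
In a regular round, $y$ belongs to some $A\in\cS$ with $m_A>0$, and we remove $A$. Every point of $A^\circ$ has $w_\reg\ge m_A$, and every point of $A$ has $w_\reg\le4^\alpha m_A$. So, conditioned on a regular round with $y\in A$, each point of $A$ is opened with probability at most $2\cdot4^\alpha/|A|$. Since
\[
\cost'(A)\le\sum_{z\in A}d(z,y)^\alpha\le2^{\alpha-1}\Bigl(\sum_{z\in A}\rho(z)^\alpha+|A|\,\rho(y)^\alpha\Bigr),
\]
the conditional expectation of $\cost'(A)$ is at most
\[
2^{\alpha-1}(1+2\cdot4^\alpha)\,80^{-\alpha}R(A)\le2R(A).
\]
By \eqref{eq:remove}, this removal does not increase $H$ in expectation.

\medskip\noindent\emph{Step 3: irregular rounds.}
If $x$ is not live, we remove a cluster whose cost was $\lambda$. By \eqref{eq:remove}, this increases $H$ by at most $\lambda$.

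If $x$ is live, we remove the cluster $A$ that contains $x$. Let $L$ be the set of live points of $A$. By the first part of Lemma~\ref{lem:score}, we have $L\subseteq N(x)$ and $g\ge0.7^2\cost(L)$. By Lemma~\ref{lem:gain}, for every $y\in N(x)$,
\[
\cost'(A)\le\cost(L)/4+R(A)\le g+R(A).
\]
So this removal increases $H$ by at most $g$.

\medskip
Adding the three steps, the expected change in $H$ is at most $q(g-g)=0$ if $x$ is live, and at most $q(\lambda-g)\le Y(x)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a round with $\Phi>0$ and $\cS\ne\emptyset$, and condition on everything before it. Let $p=H/\Phi$. The winner $x$ satisfies $Y(x)=\min\{Y(x_1),Y(x_2)\}$, so
\[
\mathbf 1[x\text{ not live}]\,Y(x)\le
\mathbf 1[x_1\text{ not live}]\,Y(x_2)+\mathbf 1[x_2\text{ not live}]\,Y(x_1).
\]
The two candidates are independent. Lemmas~\ref{lem:score} and~\ref{lem:round} therefore give
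\begin{equation}\label{eq:driftH}
\E[H']\le H+2\lambda p^2.
\end{equation}
The cost drops in expectation by at least $\E[g(x)]\ge\lambda-\E[Y(x_1)]$, so
\begin{equation}\label{eq:driftPhi}
\E[\Phi']\le\Phi-\lambda(1-p).
\end{equation}

We combine these in a single potential. Let
\[
f(p)=\begin{cases}\dfrac{4p}{(1+p)^2}&\text{if }0\le p\le1,\\[6pt]1&\text{if }p\ge1,\end{cases}
\qquad\quad\Psi=\Phi\,f(H/\Phi),
\]
with $\Psi=0$ when $\Phi=0$. The function $f$ is differentiable, nondecreasing, and concave. We have $\Psi\le\min\{4H,\Phi\}$, and $\Psi=\Phi$ when $\cS$ is empty.

We claim that $\E[\Psi']\le\Psi$. If $p\ge1$, then $\Psi'\le\Phi'\le\Phi=\Psi$. If $p<1$, we bound $f$ by its tangent at $p$ to get
\[
\Psi'\le f'(p)\,H'+\bigl(f(p)-pf'(p)\bigr)\Phi'
=\frac{4(1-p)}{(1+p)^3}\,H'+\frac{8p^2}{(1+p)^3}\,\Phi'.
\]
With $(H,\Phi)$ in place of $(H',\Phi')$, the right side equals $\Psi$. Both coefficients are nonnegative, so by \eqref{eq:driftH} and \eqref{eq:driftPhi},
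\[
\E[\Psi']\le\Psi+\frac{4(1-p)\cdot2\lambda p^2-8p^2\cdot\lambda(1-p)}{(1+p)^3}=\Psi.
\]
It follows that from any state, the expected cost after $|\cS|$ more rounds is at most $4H$.

For the second statement of the theorem, assign each point to its nearest member of $C_0\cup\{a_1,\dots,a_u\}$. Let $\cS$ consist of the nonempty clusters of $a_1,\dots,a_u$. The bound follows from \eqref{eq:initial}, since any rounds beyond the first $|\cS|$ can only lower the cost.

For the first statement, fix a reference clustering and condition on the cluster $A_1$ that contains the first center. Let $\cS$ consist of the other $k-1$ clusters. By \eqref{eq:initial} and the last part of Lemma~\ref{lem:av}, we have $\E[H]\le6\cdot160^\alpha\sum_A\opt(A)$ at this point. Hence $\E[\cost_\alpha(C_k)]\le24\cdot160^\alpha\sum_A\opt(A)$. Taking the infimum over reference clusterings finishes the proof.
\end{proof}

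\paragraph{Computational efficiency.}
Algorithm~\ref{alg:two} uses three times as many distance computations as $d^\alpha$-sampling. When $k$ is known, it is enough to use two choices in the last few rounds.

\begin{corollary}\label{cor:cheap}
Let $1\le u<k$. Choose $k-u$ centers by $d^\alpha$-sampling and then run $u$ rounds of Algorithm~\ref{alg:two}. This takes at most $n(k+2u)$ distance computations, and the expected cost is at most $2^{O(\alpha)}\bigl(1+\ln\frac ku\bigr)\OPT_{k,\alpha}$.
\end{corollary}

The proof, in Appendix~\ref{app:details}, combines the second part of Theorem~\ref{thm:main} with the usual analysis of $k$-means++. Taking $u=\epsilon k$ gives an $O(\log\frac1\epsilon)$-approximation for $k$-means with $(1+2\epsilon)nk$ distance computations.

\section{Seeding with a Larger Exponent}\label{sec:exponent}

In this section, we return to plain $d^\alpha$-sampling. Theorem~\ref{thm:lower} shows that no exponent gives a constant ratio on all instances. Nevertheless, the next result shows that the logarithm comes only from a small fraction of distant points, and that it vanishes when the cost is measured with any smaller exponent.

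\begin{theorem}\label{thm:tail}
Fix $\alpha\ge1$ and a reference clustering with $k$ clusters, and let $\sigma^\alpha=\frac1n\sum_A\opt(A)$. After $d^\alpha$-sampling has opened $k$ centers $C$, the following hold.
\begin{enumerate}[leftmargin=*]
\item For every $s\ge e$, the expected fraction of points with $D(v)>12\,\sigma s^{1/\alpha}$ is at most $45(\ln s)^2/s$.
\item For every $0<\beta<\alpha$,
\[
\frac1n\,\E[\cost_\beta(C)]\le100\Bigl(\frac{\alpha}{\alpha-\beta}\Bigr)^3(12\sigma)^\beta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $\sigma=0$, the points occupy at most $k$ locations and the final cost is zero. Otherwise, scale so that $\sigma=1$.

We run the sampling in continuous time. The first center is opened at time $0$. After that, each point $v$ is opened at rate $D(v)^\alpha/n$, until the time $T$ at which there are $k$ centers. The sequence of centers has the same law as in $d^\alpha$-sampling. If the cost reaches zero earlier, we put $T=\infty$, and such runs contribute nothing to the quantities in the theorem.

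Call a center \emph{wasted} if it lies in a cluster that was already hit. Let $J(\tau)$ count the wasted centers up to time $\tau$, and let $Z=\sup_{\tau>0}J(\tau)/\tau$. We first show that
\begin{equation}\label{eq:Z}
\Pr[Z>z]\le21\cdot4^\alpha/z\qquad\text{for all }z>0.
\end{equation}
The rate of $J$ never exceeds $F=\frac1n\sum_AF_A$, and $\E[F]\le4^\alpha$ by Lemma~\ref{lem:av}. Let $I(\tau)\le\tau F$ be the integral of this rate over $[0,\tau]$. Then $J-I$ is a martingale, and
\[
\E[J(\tau)]=\E\bigl[(J(\tau)-I(\tau))^2\bigr]=\E[I(\tau)]\le4^\alpha\tau.
\]
Put $\tau_j=2^j/z$. If $Z>z$, then either $J(\tau_0)\ge1$, or $J(\tau_j)>2^{j-1}$ for some $j\ge1$. In the latter case, either $F>z/4$ or $J(\tau_j)-I(\tau_j)>2^{j-2}$. By the inequalities of Markov and Chebyshev,
\[
\Pr[Z>z]\le\frac{4^\alpha}z\Bigl(1+4+\sum_{j\ge1}\frac{2^j}{4^{j-2}}\Bigr),
\]
which is \eqref{eq:Z}.

Now let $\Lambda=4(2s)^{1/\alpha}$ and $\nu_A=|A|/n$. Call $A$ \emph{missed} if at the end it has not been hit and every point of $A^\circ$ has $D>\Lambda$. Since distances only decrease, the total rate of a missed cluster was at least $\nu_A\Lambda^\alpha/2=4^\alpha s\,\nu_A$ throughout $[0,T]$.

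Let $\Gamma_A$ be the integral of the total rate of $A$ until $A$ is hit or the process ends. This integrated rate is stochastically dominated by a standard exponential variable, so $\Pr[\Gamma_A>\ln s]\le1/s$. A missed cluster with $\Gamma_A\le\ln s$ has $\nu_A\le\ln s/(4^\alpha sT)$. There are $k$ centers and $k$ clusters, so the number of clusters that are never hit is $J(T)\le ZT$. Therefore
\[
\sum_{A\text{ missed}}\nu_A\le\sum_A\nu_A\,\mathbf 1[\Gamma_A>\ln s]+\min\Bigl\{1,\ \frac{Z\ln s}{4^\alpha s}\Bigr\}.
\]
By \eqref{eq:Z}, the expectation of the right side is at most
\[
\frac1s+\int_0^1\min\Bigl\{1,\frac{21\ln s}{s\,y}\Bigr\}\,dy
\le\frac1s+\frac{21\ln s}{s}(1+\ln s).
\]

It remains to count distant points in the other clusters. In clusters that were hit, the expected fraction of points with $D(v)>4s^{1/\alpha}$ is at most $\E[F]/(4^\alpha s)\le1/s$. In a cluster that is neither hit nor missed, $D(v)\le\Lambda+\rho(v)\le8s^{1/\alpha}+\rho(v)$. By \eqref{eq:rho}, at most a $1/s$ fraction of all points have $\rho(v)>4s^{1/\alpha}$. The expected fraction with $D(v)>12s^{1/\alpha}$ is thus at most $\bigl(3+21\ln s\,(1+\ln s)\bigr)/s\le45(\ln s)^2/s$. This proves the first statement.

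For the second, let $\gamma=\beta/\alpha$. Integrating the tail bound gives
\[
\frac{\E[\cost_\beta(C)]}{12^\beta n}
\le e^\gamma+45\gamma\int_1^\infty s^{\gamma-2}(\ln s)^2\,ds
=e^\gamma+\frac{90\gamma}{(1-\gamma)^3}\le\frac{100}{(1-\gamma)^3}.\qedhere
\]
\end{proof}

We now compare this with the result of Bamas et al.\ \cite{bns}. Consider a partition of a Euclidean instance into $k$ clusters. Let $\sigma_A^2$ be the mean squared distance from a point of $A$ to the mean of $A$. Let $\sigma_{\max}$ and $\sigma_{\min}>0$ be the extreme values of $\sigma_A$, and let $n\bar\sigma^2=\sum_A|A|\sigma_A^2$ be the $k$-means cost of the partition. Define
\[
G_\alpha=\max_A\frac1{|A|^2\sigma_A^\alpha}\sum_{v,z\in A}\|v-z\|^\alpha.
\]
For $\alpha>2$, they bound the expected $k$-means cost of $d^\alpha$-sampling by $n\bar\sigma^2$ times
\[
O_\alpha\Bigl(G_\alpha^{2/\alpha}\,(\sigma_{\max}/\sigma_{\min})^{2-4/\alpha}\,\min\{\ell,\log k\}^{2/\alpha}\Bigr),
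\]
where $\ell$ is the number of distinct cluster sizes after rounding to powers of two. They show that the first two factors are needed, and they leave the third open. It can be removed.

\begin{corollary}\label{cor:bns}
For $\alpha>2$, the expected $k$-means cost of $d^\alpha$-sampling is at most $n\bar\sigma^2$ times
\[
O\Bigl(\bigl(\tfrac{\alpha}{\alpha-2}\bigr)^3\,G_\alpha^{2/\alpha}\,(\sigma_{\max}/\bar\sigma)^{2-4/\alpha}\Bigr).
\]
\end{corollary}

\begin{proof}
Use the cluster means as reference centers. By Jensen's inequality, $\opt(A)\le G_\alpha|A|\sigma_A^\alpha$. Hence $\sigma^\alpha\le G_\alpha\sigma_{\max}^{\alpha-2}\bar\sigma^2$. Now apply Theorem~\ref{thm:tail} with $\beta=2$.
\end{proof}

Note that $\bar\sigma\ge\sigma_{\min}$. For example, suppose that the clusters have comparable variances and bounded normalized fourth moments, as Gaussian clusters of similar spread do. Then $d^4$-sampling has a constant ratio for every $k$ and for all cluster sizes.

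\section{Conclusion}\label{sec:conclusion}

We gave a seeding rule that spends linear time on each center, never revises a decision, and has a constant expected approximation ratio for every number of centers. It does for $k$-means and $k$-median what farthest-first traversal does for $k$-center, and no rule based only on distances to the open centers can do the same. We also showed that sampling with an exponent larger than that of the objective removes the dependence on $k$, at the price of a dependence on higher moments of the clusters. The best constant achievable by a linear-time round remains open, as does the empirical value of adding two-choice rounds to a learned Lloyd's family.

\appendix

\section{Table of Notation}

\begin{center}
\begin{tabular}{|c|l|}
\hline
Symbol & Description\\
\hline
$D(v)$ & Distance from $v$ to the nearest open center\\
$\cost(A)$, $\opt(A)$ & Cost of $A$ under the open centers, and under its reference center\\
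$A^\circ$, $\rho(v)$ & Inner part of $A$, and a bound on the distance from $v$ to its points\\
$N(x)$ & Neighborhood of the candidate $x$\\
$\kappa_x(v)$, $w_x(v)$ & Discount and weight of $v$\\
$W(x)$, $g(x)$ & Total weight and score of $x$\\
$\cS$ & Reference clusters still to be served, one for each remaining round\\
$h(v)$, $R(A)$ & Charge of a point and reserve of a cluster\\
$\Phi$, $H$ & Current cost, and estimated cost once $\cS$ is served\\
$\lambda$, $Y(x)$ & Smallest cost of a cluster in $\cS$, and the shortfall $(\lambda-g(x))_+$\\
$F_A$ & Cost of $A$ just after it is first hit\\
\hline
\end{tabular}
\end{center}

\section{Details from Sections~\ref{sec:prelim} and~\ref{sec:two}}\label{app:details}

\begin{proof}[Proof of Lemma~\ref{lem:av}]
For $y\in A$, let $S_y=\sum_{v\in A}d(y,v)^\alpha$. The triangle inequality through the reference center gives $\frac1{|A|}\sum_{y\in A}S_y\le2^\alpha\opt(A)$. This proves the claim about the first center.

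For a later round, condition on the past and on the new center $y$ lying in $A$. Let $c=\cost(A)$ before the round. Averaging $D(y)^\alpha\le2^{\alpha-1}(D(v)^\alpha+d(y,v)^\alpha)$ over $v\in A$ gives $D(y)^\alpha\le2^{\alpha-1}(c+S_y)/|A|$. The expected new cost of $A$ is therefore at most
\[
\sum_{y\in A}\frac{D(y)^\alpha}{c}\min\{c,S_y\}
\le\frac{2^\alpha}{|A|}\sum_{y\in A}S_y\le4^\alpha\opt(A).
\]
Summing over the round in which $A$ is first hit proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=\lceil\sqrt k\,\rceil$ and $M=2k$. Take a regular simplex with unit edges and $k+sM$ vertices. Put $M$ points at each of $k$ \emph{heavy} vertices, and one point at each of the other $sM$ \emph{light} vertices. Opening the heavy vertices shows that $\OPT_{k,\gamma}\le sM$ for every $\gamma$.

Let $b$ count the light centers opened after the first round, and put $b^*=s\ln k/10$. Consider a round after the first, with $j$ rounds remaining including this one. Every uncovered point is at distance $1$ from every open center. So, given all that the rule has seen, the point it opens is uniform among the uncovered points. At most $j+b+1$ heavy vertices and at least $sM-k\ge sM/2$ light vertices are uncovered. As long as $b<b^*$, the round therefore opens a light vertex with probability at least
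\[
p_j=\frac{s}{2(j+b^*+s+1)}.
\]
We have $\mu=\sum_{j=1}^{k-1}p_j=(\frac14-o(1))\,s\ln k$, which is at least $2b^*$ for large $k$. Couple the rounds with independent trials of success probabilities $p_j$. A Chernoff bound shows that the run ends with $b<b^*$ with probability at most $e^{-\mu/8}\le e^{-\sqrt k}$. Otherwise, at least $b^*$ heavy vertices have no center, and the cost is at least $b^*M\ge\frac{\ln k}{10}\OPT_{k,\gamma}$.

In Lloyd's method, all uncovered points are assigned to the first center. Every other cell consists of the points at one vertex, so its center stays there. The first center moves only among the vertices of its own cell, since for $\beta<\infty$ any other vertex is strictly worse. Thus the $b$ light centers never move, and at least $b$ heavy vertices remain uncovered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cheap}]
Fix a reference clustering and let $O=\sum_A\opt(A)$. We use the potential of \cite{dasgupta}. After $t$ centers, let $J_t$ be the number of centers that were opened in clusters already hit. Then $m_t=k-t+J_t$ clusters have not been hit. Let $U_t$ be their total cost, let $B_t$ be the total cost of the hit clusters, and put $P_t=J_tU_t/m_t$. By Lemma~\ref{lem:av}, $\E[B_t]\le4^\alpha O$.

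Let $t<k-u$, so that $m_t\ge2$. Conditioned on the next center hitting a new cluster, that cluster is chosen with probability proportional to its cost. Its expected cost is then at least $U_t/m_t$, so $P_t$ does not increase in expectation. The other case has probability $B_t/(B_t+U_t)$ and increases $P_t$ by at most $U_t/m_t$. Hence $\E[P_{t+1}]\le\E[P_t]+4^\alpha O/(k-t)$. Since $P_1=0$, we get $\E[P_{k-u}]\le4^\alpha O\ln(k/u)$.

At time $t=k-u$, consider adding the reference centers of the $u$ most expensive clusters that have not been hit. The other $J_t$ such clusters have total cost at most $P_t$. The resulting cost is at most $O+B_t+P_t$, whose expectation is at most $\bigl(1+4^\alpha(1+\ln\frac ku)\bigr)O$. The corollary follows from the second part of Theorem~\ref{thm:main}, applied conditionally on the first $k-u$ centers.
\end{proof}

\end{document}
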